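\documentclass[english]{smfart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}^2}
\def\Hp{H^{+}}
\def\Hm{H^{-}}
\def\on{\operatorname}
\def\wh{\widehat}
\def\ov{\overline}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ins}[1]{\on{int}(#1)}

\begin{document}

\title[Julia-Lavaurs sets of measure zero: a short proof]{A short proof
that quadratic Julia-Lavaurs sets with a bounded type virtual Siegel disk
have measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note gives a new proof of the theorem of Ch\'eritat \cite{Cmeas} that
settled hypothesis~3 of his thesis \cite{Cthese}.

\section{Theorem}

\subsection{In short}

Consider $P(z)=e^{i2\pi p/q}z+z^2$, where $p/q$ is any rational number in
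lowest terms. Pick either end of the \'Ecalle-Voronin cylinder of the parabolic
point $0$, and an irrational $\omega$ of bounded type. Let $L$ be the
Julia-Lavaurs set whose virtual multiplier at that end is $e^{i2\pi\omega}$.

\begin{theorem}[Ch\'eritat]\label{thm_main}
The set $L$ has Lebesgue measure zero.
\end{theorem}

\subsection{More details}

We keep the conventions of \cite{Cmeas,Cgeom}. Write $K$ for the filled-in Julia
set of $P$, $J$ for its boundary, and $T_\sigma(z)=z+\sigma$. The extended
attracting Fatou coordinate $\phi_\div:\ins{K}\to\C$ and the extended repelling
Fatou parameterization $\psi_+:\C\to\C$ are open holomorphic maps. The Lavaurs
map and the horn map of phase $\sigma\in\C$ are
\[g=\psi_+\circ T_\sigma\circ\phi_\div
\qquad\text{and}\qquad
h=T_\sigma\circ\phi_\div\circ\psi_+,\]
with respective domains $\ins{K}$ and $\psi_+^{-1}(\ins{K})$. The Julia-Lavaurs
set is $L=\partial N$, where $N$ is the closed set
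\[N=\C\setminus\bigcup_{n\geq0}g^{-n}(\C\setminus K).\]

We rely on four known results. The first two are basic properties of horn maps;
see \cite{Cgeom,S}.

\begin{itemize}
\item[(A)] The map $h$ commutes with $T_1$, and its domain contains an upper and
a lower half plane. In the coordinate $e^{i2\pi z}$, it induces a holomorphic map
$\wh h$ that extends to $0$ and $\infty$ and fixes them with non zero
multipliers. These are the virtual multipliers of the upper and lower ends.
\item[(B)] The critical values of $h$ form a single class $v+\Z$, and $h$ is a
covering over $\C\setminus(v+\Z)$.
\item[(C)] The parabolic Julia set $J$ has measure zero \cite{L,DU}.
\item[(D)] If $\wh h'(0)=e^{i2\pi\omega}$ with $\omega$ of bounded type, then the
Siegel disk $D$ of $\wh h$ at $0$ is compactly contained in the domain of
$\wh h$, and $\partial D$ is a quasicircle through a critical point of $\wh h$
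(\cite{Cgeom}; corollary~6.2 in the preprint version).
\end{itemize}

All four are also taken as known in \cite{Cmeas}, where (D) appears in the
stronger form of a surgery model. Result (D) rests on the Herman-\'Swi\k{a}tek
theorem, and is the only place where the arithmetic of $\omega$ matters.

Complex conjugation replaces $p/q$ and $\omega$ by their opposites and exchanges
the two ends. So we may assume that the chosen end is the upper one.

\section{Proof}

For a quadratic polynomial with a bounded type Siegel disk, the analogous theorem
is due to Petersen \cite{P1}. An argument of Lyubich is presented in \cite{Ya},
and McMullen \cite{McMu} proved that the Julia set is porous. The proof in
\cite{Cmeas} adapts McMullen's method. Dynamical partitions, real bounds and a
cone at the critical point are used to produce preimages of the Siegel disk at
every scale near every point of its boundary. These are then pulled back along
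orbits. Orbits that keep leaving the vicinity of the boundary get a separate
argument.

We keep the classical last step, in which a hole is pulled back to rule out
density points. But we construct no holes near the boundary: we pull back the
Siegel disk itself, and only have to find times at which this can be done
injectively. The maximum principle shows that for an orbit approaching the
boundary, any time at which a certain function $s$ decreases will do
(lemma~\ref{lem_size}). This involves a single inverse iterate. No partition,
return time or cone is needed, and one distortion estimate serves for all orbits.

Several ingredients are borrowed. Uniformizing the outside of an invariant
quasicircle goes back to Petersen \cite{P2}. The inequality in
lemma~\ref{lem_size} is L\"owner's lemma, familiar in dynamics as Sullivan's
invariance of Poincar\'e neighborhoods. It is applied to circle maps in
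\cite{Ya}. Wang, Yang, Zhang and Zhang \cite{WYZZ} combine such neighborhoods
with the invariant length $\mu$ below in order to prove local connectivity. What
appears to be new is the function $s$ and its use to select the times.

\medskip

Let $\Hp$ and $\Hm$ be the open upper and lower half planes. For an open interval
$I\subset\R$, put $\C_I=\Hp\cup I\cup\Hm$, a simply connected domain. The length
of $I$ is $|I|$, and $B(z,r)$ is a euclidean ball. We use the following textbook
facts on quasiconformal maps \cite{A,LV}.

\begin{itemize}
\item[(Q1)] They preserve sets of measure zero.
\item[(Q2)] A conformal map from a round disk to a quasidisk extends to a
quasiconformal homeomorphism of the Riemann sphere $\Sph$.
\item[(Q3)] If a quasiconformal homeomorphism $k$ of $\C$ preserves $\Hp$, there
is $\lambda\geq1$ such that $|k(I)|\leq\lambda|k(I')|$ for all adjacent real
intervals $I$, $I'$ of equal length.
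\item[(Q4)] Given $Q\geq1$ and distinct points $a,b$ of a domain $V\subset\C$,
the $Q$-quasiconformal embeddings $f:V\to\C$ with $f(a)=0$ and $f(b)=1$ form a
compact family for locally uniform convergence.
\end{itemize}

\subsection{Reduction to a half plane}

By (D) and Carath\'eodory's theorem, $\wh h$ is conjugate on $\ov D$ to an
irrational rotation of $\ov\D$. In particular the fixed point $\infty$ is not in
$\ov D$. Take conformal isomorphisms $\D\to D$ fixing $0$ and
$\Sph\setminus\ov\D\to\Sph\setminus\ov D$ fixing $\infty$, and extend them by
(Q2). After a correction by a diffeomorphism supported on the other side of the
unit circle, each extension fixes both $0$ and $\infty$. Let $\Psi$ and $\Phi$ be
their respective lifts by $z\mapsto e^{i2\pi z}$.

These are quasiconformal homeomorphisms of $\C$ that commute with $T_1$, and
$\Psi(\Hp)=\Phi(\Hp)$. The map $\Phi$ is conformal on $\Hm$, and
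$\Psi^{-1}\circ h\circ\Psi$ is a real translation on $\ov{\Hp}$. By (D), the
$h$-invariant curve $\Phi(\R)$ contains a critical point $c$ of $h$. Precomposing
$\Phi$ with a real translation, we arrange that $\Phi(0)=h(c)$. Set
\[F=\Phi^{-1}\circ h\circ\Phi,\qquad k=\Psi^{-1}\circ\Phi,\qquad
\mu(I)=|k(I)|\quad\text{for an interval }I\subset\R.\]
The construction and (B) give the following.
\begin{enumerate}
\item\label{p_homeo} $F$ commutes with $T_1$ and restricts to a homeomorphism of
$\ov{\Hp}$. We call $R:\ov{\Hp}\to\ov{\Hp}$ the inverse of this restriction.
\item\label{p_hol} $F^{-1}(\Hm)\subset\Hm$, and $F$ is holomorphic on
$F^{-1}(\Hm)$.
\item\label{p_cov} $F$ is a covering over $\C\setminus\Z$, and has local degree
at least $2$ at $R(m)$ for every $m\in\Z$.
\item\label{p_inv} $\mu(R(I))=\mu(I)$ for every interval $I$.
\item\label{p_unif} $\mu(I)=1$ if $|I|=1$, and $\mu(I)\to0$ uniformly as
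$|I|\to0$, because $k$ commutes with $T_1$.
\end{enumerate}

\subsection{Covering properties}

A \emph{branch} is a continuous map $G:\Hm\to\C$ with $F\circ G=\on{id}$. By
(\ref{p_cov}), whenever $F(z)\in\Hm$ there is a unique branch sending $F(z)$ to
$z$. By (\ref{p_hol}), every branch is a univalent holomorphic map from $\Hm$
into $\Hm$.

A \emph{gap} is an interval $A={]m,m+1[}$ with $m\in\Z$. By (\ref{p_cov}) again,
a branch $G$ extends uniquely to a continuous right inverse $G^A:\C_A\to\C$ of
$F$. Since $\Phi\circ G^A\circ\Phi^{-1}$ is univalent, $G^A$ is a
$Q$-quasiconformal embedding, where $Q$ depends only on $\Phi$. We say that $A$
is \emph{free} for $G$ if
\[G^A(\C_A)\subset\Hm.\]
In that case $G^A$ can be followed by any sequence of branches.

\begin{lemma}\label{lem_gap}
Let $G$ be a branch. If a gap $A$ is not free, then $G^A=R$ on $A\cup\Hp$. Every
integer is an endpoint of a free gap.
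\end{lemma}

\begin{proof}
Suppose that $G^A(w)\in\ov{\Hp}$ for some $w\in\C_A$. By (\ref{p_homeo}),
$w\in A\cup\Hp$ and $G^A(w)=R(w)$. By uniqueness of lifts, $G^A=R$ on the
connected set $A\cup\Hp$.

Suppose now that neither gap ending at $m\in\Z$ is free. The two extensions both
equal $G$ on $\Hm$ and $R$ on $\Hp$. They therefore glue to a continuous right
inverse of $F$ on a small punctured disk around $m$. Being equal to $R$ on the
upper half, it takes its values in the component of the preimage that surrounds
$R(m)$. By (\ref{p_cov}), this component is a connected covering of degree at
least $2$ of the punctured disk, and such a covering has no section.
\end{proof}

\subsection{Classification of points}

The map $\chi=\psi_+\circ\Phi$ is continuous and open. The domain of $F$ is
$\chi^{-1}(\ins{K})$, and $\chi\circ F=g\circ\chi$. Let $L'=\chi^{-1}(L)$. If all
the iterates of $F$ are defined on an open set, its image by $\chi$ is an open
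subset of $N$, so it misses $L$. Thus
\begin{equation}\label{eq_star}
\text{no point of $L'$ has a neighborhood on which all the $F^n$ are defined.}
\tag{$*$}
\end{equation}
In particular, the orbit of a point of $L'$ never enters $\Hp$. Since
$L\subset N$, it stays in $\chi^{-1}(K)$, so it can only leave the domain of $F$
by landing in $\chi^{-1}(J)$. Hence
\[L'\subset X\cup\bigcup_{n\geq0}F^{-n}\big(\R\cup\chi^{-1}(J)\big),
\qquad\text{where}\quad X=L'\cap\bigcap_{n\geq0}F^{-n}(\Hm).\]
Both $F$ and $\chi$ are compositions of quasiconformal homeomorphisms and open
holomorphic maps. So images and preimages of null sets by them are null, and by
(C) the set $L'\setminus X$ is null. By Picard's theorem $\chi$ omits at most one
value, so $L$ and $\chi(L')$ differ by at most one point. Theorem~\ref{thm_main}
is thus reduced to the following statement.

\begin{proposition}\label{prop_X}
The Borel set $X$ has measure zero.
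\end{proposition}

\subsection{Proof of proposition~\ref{prop_X}}

Fix $z\in X$ and write $z_n=F^n(z)=x_n-iy_n$, with $x_n\in\R$ and $y_n>0$. For
$n\geq1$, let $G_n$ be the branch sending $z_n$ to $z_{n-1}$. The next lemma is
proved in section~\ref{subsec_main}.

\begin{lemma}\label{lem_main}
There is $C>0$, depending on $z$, such that for infinitely many $n$ we have
$y_n\leq C$ and $G_n$ has a free gap $A_n$ with $\on{dist}(x_n,A_n)\leq Cy_n$.
\end{lemma}

For these $n$, the intervals $(A_n-x_n)/y_n$ have length at least $1/C$ and come
within distance $C$ of $0$. Infinitely many of them therefore contain a common
non empty open interval $I$, and we keep only those $n$. As $A_n$ is free, the
formula
\[f_n(\zeta)=G_1\circ\cdots\circ G_{n-1}\circ G_n^{A_n}(x_n+y_n\zeta)\]
defines a $Q$-quasiconformal embedding of $\C_I$. It satisfies $f_n(-i)=z$ and
$F^n(f_n(\zeta))=x_n+y_n\zeta$.

Let $r_n=|f_n(i)-z|$. The maps $(f_n-z)/(f_n(i)-z)$ belong to the compact family
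(Q4) with $V=\C_I$, $a=-i$ and $b=i$. On this family, the distance from
$f(\pm i)$ to $f(\partial B(\pm i,1/2))$ is a continuous positive function of
$f$, so it is at least some $\epsilon>0$. Therefore
\[B(z,\epsilon r_n)\subset f_n(\Hm)
\qquad\text{and}\qquad
B(f_n(i),\epsilon r_n)\subset f_n(\Hp).\]
The iterate $F^n$ is defined on the first ball, so (\ref{eq_star}) forces
$r_n\to0$. The second ball is sent into $\Hp$ by $F^n$, so it misses $X$. It
fills a fixed proportion of $B(z,(1+\epsilon)r_n)$. Thus $z$ is not a density
point of $X$. As $z\in X$ was arbitrary, Lebesgue's density theorem gives
proposition~\ref{prop_X}.\qed

\subsection{Proof of lemma~\ref{lem_main}}\label{subsec_main}

For $w\in\Hm$ and a compact interval $I\subset\R$, let $\theta(w,I)$ be the angle
under which $I$ is seen from $w$. It is a harmonic function of $w$, with values
between $0$ and $\pi$. We say that $I$ \emph{covers} $w$ if
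$\theta(w,I)\geq\pi/2$, that is, if $w$ lies in the closed disk with diameter
$I$. Define
\[s(w)=\inf\big\{\mu(I)\ \big|\ I\text{ covers }w\big\}.\]

\begin{lemma}\label{lem_size}
The function $s$ is positive. Moreover, there is $M>0$ such that for every
$w=x-iy\in\Hm$ and every branch $G$ with $s(w)<s(G(w))$, some free gap of $G$
lies within distance $My$ of $x$.
\end{lemma}

\begin{proof}
By (Q3), doubling an interval while keeping one endpoint fixed multiplies its
$\mu$-length by a factor between $1+1/\lambda$ and $1+\lambda$. Choose $M=2^j$
with $(1+1/\lambda)^j>1+\lambda$. Then $[x,x+My]$ and $[x-My,x]$ both have
greater $\mu$-length than $[x-y,x+y]$, which covers $w$. Every interval covering
$w$ contains $x$, so in the definition of $s(w)$ only the intervals contained in
$[x-My,x+My]$ matter. By compactness, one of them, say $I$, attains the infimum.
In particular $s(w)>0$.

Suppose that $I$ is contained in a gap that is not free for $G$. Consider the
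bounded harmonic function
\[u(\zeta)=\theta\big(G(\zeta),R(I)\big)-\theta(\zeta,I),\qquad\zeta\in\Hm.\]
If $\zeta$ tends to an interior point $t$ of $I$, then $G(\zeta)\to R(t)$ by
lemma~\ref{lem_gap}, and both angles tend to $\pi$. If $\zeta$ tends to a point
of $\R\setminus I$, the second angle tends to $0$. So $\liminf u\geq0$ at every
boundary point of $\Hm$, except possibly $\infty$ and the endpoints of $I$. The
maximum principle for bounded harmonic functions allows finitely many exceptional
points, hence $u\geq0$. Thus $R(I)$ covers $G(w)$, and by (\ref{p_inv})
\[s(G(w))\leq\mu(R(I))=\mu(I)=s(w),\]
contrary to the assumption.

Therefore $I$ either lies in a free gap or contains an integer. By
lemma~\ref{lem_gap}, it meets the closure of a free gap in both cases.
\end{proof}

To prove lemma~\ref{lem_main}, let $\ell=\liminf y_n$.

\medskip\noindent\emph{Case $\ell=0$.}
We have $0<s(z_n)\leq\mu([x_n-y_n,x_n+y_n])$, so $\liminf s(z_n)=0$ by
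(\ref{p_unif}). Hence there are infinitely many $n$ with
\[s(z_n)<s(z_{n-1})\qquad\text{and}\qquad s(z_n)<1.\]
By lemma~\ref{lem_size}, the first inequality provides a free gap of $G_n$ within
distance $My_n$ of $x_n$. The second one and (\ref{p_unif}) give $y_n<1/2$,
because an interval covering $z_n$ has length at least $2y_n$.

\medskip\noindent\emph{Case $0<\ell<+\infty$.}
Infinitely many $n$ satisfy $\ell/2\leq y_n\leq2\ell$. By lemma~\ref{lem_gap},
$G_n$ always has a free gap within distance $1$ of $x_n$. So
$C=\max(2\ell,2/\ell)$ works.

\medskip\noindent\emph{The case $\ell=+\infty$ does not occur.}
Identify $\Hm/\Z$ with $\D\setminus\{0\}$ by $w\mapsto e^{-i2\pi w}$. By (A), $F$
induces a germ of conformal map fixing $0$. So $F$ is injective on some lower
half plane $H'$, and $F(H')$ contains a lower half plane $H''\subset\Hm$. Suppose
that $y_n\to+\infty$. For large $n$ we have $z_{n-1}\in H'$ and $z_n\in H''$, so
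$G_n$ coincides with $(F|_{H'})^{-1}$ on $H''$. By analytic continuation $G_n$
commutes with $T_1$ on $\Hm$, and it induces a holomorphic map $\D\to\D$ fixing
$0$. The Schwarz lemma gives $e^{-2\pi y_{n-1}}\leq e^{-2\pi y_n}$. Thus
$y_n\leq y_{n-1}$ for all large $n$, a contradiction.

\medskip
This proves lemma~\ref{lem_main}, and with it theorem~\ref{thm_main}.\qed

\end{document}
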